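\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hP}{\hat P}
\newcommand{\hxi}{\hat\xi}
\newcommand{\op}{o_{\PP}(1)}
\newcommand{\Op}{O_{\PP}(1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
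\title{Wilks' Theorem and Honest Confidence at Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a singular point of a metric space, the sample Fr\'echet mean can have a Gaussian, a non-Gaussian or a degenerate limit, and the data need not reveal which. We show that confidence regions can nevertheless be calibrated as in Euclidean space. On every separable Hadamard space of finite dimension $D$, and for every distribution with a second moment, the empirical likelihood ratio statistic at the mean converges to a chi-bar-square law dominated by $\chi^2_D$. No stratification, local compactness, entropy bound or Hessian is assumed. Under a moment and a variance condition, coverage is asymptotically uniform over all distributions and all such spaces at once. The regions have radius of order $n^{-1/2}$, and they collapse to a point if the mean is uniformly sticky. The limit theorem and the uniform coverage hold for general convex M-estimation, including medians. The dimension enters through Helly's theorem.
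\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,d)$ is a separable Hadamard space, i.e.\ a separable complete CAT(0) space, of geometric dimension at most $D$, where $1\le D<\infty$. Observations $X_1,X_2,\ldots$ are drawn independently from a distribution $P$ on a measurable space $E$. A \emph{loss} is a function $\rho:M\times E\to\RR$ that is convex and locally Lipschitz in its first argument and measurable in its second. The leading case is $E=M$ and $\rho=d^2/2$, where the minimizer $\mu$ of the expected loss is the \emph{Fr\'echet mean}. To assess a candidate $x\in M$ for $\mu$, use Owen's \emph{empirical likelihood ratio statistic}
\begin{align}\label{eq:EL}
\ell_n(x):=2\inf\Big\{-\sum_{i=1}^n\log(nw_i)\ \Big|\ w_i> 0,\ \sum_{i=1}^n w_i=1,\ x\in\argmin\sum_{i=1}^n w_i\rho(\cdot,X_i)\Big\},
\end{align}
with $\inf\emptyset=\infty$, and the regions $\cR_n(t):=\{x\in M:\ell_n(x)\le t\}$.

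For means in $\RR^D$, Wilks' theorem in the form of \cite{Owe90} says that $\ell_n(\mu)$ is asymptotically $\chi^2$ distributed. On manifolds, confidence regions follow from asymptotic normality \cite{BP05}, and \cite{Wil19} takes that route on the tree spaces of \cite{BHV01}. At singular points normality fails, as seen on open books \cite{HHL13}, planar cones \cite{HMMN15} and tree spaces \cite{BLO18}. The limits on more general stratified spaces, found by \cite{MMT23b} under further hypotheses, depend on the local geometry at the unknown mean. Error bounds on general spaces of curvature bounded above are given in \cite{BBS26,Sch26}; they concern the distance to the mean and do not provide a limit law. The closest work to ours is \cite{BLWY24}, which proves a Wilks theorem on open books, where the singular set has codimension one. To our knowledge, it has been open whether there is such a theorem at singularities of higher codimension, even on tree space, and whether one critical value is valid for all of them.

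We answer both questions positively for all separable Hadamard spaces of finite dimension. After preparations in Section \ref{scn:cones}, the results are stated and illustrated in Section \ref{scn:results}. Sections \ref{scn:helly} to \ref{scn:proofs} contain the main proofs.

\subsection{Three Scenarios}

Let $T_\mu$ be the complete tangent cone at $\mu$. As in \cite{LTH23}, we call the negative directional derivative
$$\phi_\xi(y):=-\nabla_\xi\,\rho(\cdot,y)(\mu),\qquad \xi\in T_\mu,\ y\in E,$$
a \emph{pull}. Let $a(y)$ be the Lipschitz constant of $\xi\mapsto\phi_\xi(y)$.
\begin{description}
\item[Scenario I:] $\rho(x,\cdot)-\rho(\mu,\cdot)$ is integrable with nonnegative integral for all $x\in M$, and $a\in L^2(P)$. The minimizer $\mu$ need not be unique.
\item[Scenario II:] Scenario I holds, and for given $q>2$ and $\Lambda<\infty$,
$$0<\|a\|_{L^q(P)}\le\Lambda\inf_{|\sigma|=1}\|\phi_\sigma\|_{L^2(P)}.$$
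\item[Scenario III:] $E=M$, $\rho=d^2/2$, and $P$ has a finite second moment and Fr\'echet mean $\mu$. This is a special case of Scenario I, with $a(y)=d(\mu,y)$.
\end{description}
For medians, $\rho=d$, we have $a\le1$, so Scenario I imposes no condition on $P$.

\subsection{What Holds in Each Scenario}

Let $t$ be the $(1-\alpha)$-quantile of $\chi^2_D$.
\begin{description}
\item[limit law] (Theorem \ref{thm:wilks}): in Scenario I, $\ell_n(\mu)$ converges in law, and $\cR_n(t)$ has asymptotic coverage at least $1-\alpha$;
\item[honesty] (Theorem \ref{thm:honest}): in Scenario II this coverage is uniform, so the sample size needed to come within a given tolerance of it depends only on $D,q,\Lambda$ and $\alpha$;
\item[size] (Proposition \ref{prop:size}): in Scenario III the radius of $\cR_n(t)$ is of order $n^{-1/2}$, and it is eventually zero for uniformly sticky means.
\end{description}

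\subsection{Conventions}

We write $Pg=\int g\,dP$, and $\hP g$ for the sample average. For functions, $\|\cdot\|$ is the norm of $L^2(P)$, $L^2_0(P)$ is the subspace of mean zero, and $g^+$, $g^-$ are the positive and negative parts. The nearest point projection onto a closed convex $K\subset L^2(P)$ is $\Pi_K$. We put $\log s=-\infty$ for $s\le0$.

\begin{remark}
The random functions of $\xi$ used below are measurable in the sample and continuous on a complete separable space. By the measurable projection theorem, their unique maximizers, the nearest points of their superlevel sets, and the events that such sets intersect are universally measurable. We use this without further comment.
\end{remark}

\section{Cones, Dimension and Pull Fields}\label{scn:cones}

\subsection{Background from Metric Geometry}

Our general reference is \cite{BH99}. A \emph{Hadamard cone} is a Euclidean cone $C$, with cone point $\cO$, that is a Hadamard space. For $\xi,\eta\in C$ let
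$$|\xi|:=d(\cO,\xi),\qquad \langle\xi,\eta\rangle:=\tfrac12\big(|\xi|^2+|\eta|^2-d^2(\xi,\eta)\big),$$
and let $\xi\oplus\eta$ be twice the midpoint of $\xi$ and $\eta$. Two rays bound a flat sector or form a line, so
$$|\xi\oplus\eta|^2=|\xi|^2+2\langle\xi,\eta\rangle+|\eta|^2.$$
A continuous, positively homogeneous function on $C$ is concave if and only if it is superadditive for $\oplus$. The function $\langle\eta,\cdot\rangle$ is concave, being a nonpositive multiple of a Busemann function.

\begin{proposition}\label{prop:facts}
Let $Y$ be a Hadamard space of geometric dimension $k<\infty$.
\begin{enumerate}
\item[(i)] The number $k$ is the supremum of the covering dimensions of compact subsets of $Y$.
\item[(ii)] Every $T_xY$ is a Hadamard cone of dimension at most $k$. If $Y$ is a cone and $x\ne\cO$, then $T_xY=\RR\times C'$, where $\RR$ is the radial line and $C'$ is a Hadamard cone of dimension at most $k-1$.
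\item[(iii)] If $Y$ is a cone, its ultrapower based at $\cO$ is a Hadamard cone of dimension at most $k$.
\item[(iv)] (Helly) Finitely many closed convex subsets of $Y$ have a common point if any $k+1$ or fewer of them do.
\item[(v)] If $g$ is concave and $L$-Lipschitz near $x$, its derivatives along geodesics from $x$ extend to a concave, positively homogeneous, $L$-Lipschitz function on $T_xY$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) see \cite[Theorem A]{Kle99}. Spaces of directions are CAT(1), and the cones over them are CAT(0) \cite[II.3.14, II.3.19]{BH99}. Passing to a space of directions lowers the geometric dimension by definition, and by (i) taking a cone raises it by at most one. This gives (ii), with $C'$ the cone over the space of directions of the unit sphere of $Y$ at $x/|x|$. For (iii) apply \cite[Lemma 11.1]{Lyt05} to the unit sphere. For (iv) see \cite{Kle99,Iva14}, and for (v) see \cite[Section 2]{DGPS21}.
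\end{proof}

\subsection{Pull Fields and Duality}

\begin{definition}[Pull field]
A \emph{pull field} consists of a separable Hadamard cone $C$ of dimension at most $D$, a probability space $(E,P)$, an \emph{envelope} $a\in L^2(P)$, and measurable functions $\phi_\xi:E\to\RR$, $\xi\in C$, such that
\begin{enumerate}
\item for every $y\in E$, the map $\xi\mapsto\phi_\xi(y)$ is concave, positively homogeneous and $a(y)$-Lipschitz;
\item $f(\xi):=P\phi_\xi\le0$ for all $\xi\in C$.
\end{enumerate}
Its \emph{likelihood ratio statistic} is
\begin{align}\label{eq:dual}
\ell_n:=2\sup_{\xi\in C}\sum_{i=1}^n\log\big(1+\phi_\xi(X_i)\big).
\end{align}
\end{definition}

In Scenario I the pulls form a pull field on $T_\mu$. The first property is Proposition \ref{prop:facts} (v). The second follows by monotone convergence of difference quotients. In Scenario III we have $\phi_\xi(y)=\langle\xi,\log_\mu y\rangle$, and this is $|\xi|$-Lipschitz in $y$, see \cite[Section 4.1]{LTH23}.

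We will repeatedly use the inequality
\begin{align}\label{eq:fenchel}
\log(1+s)\le us+(u-1-\log u),\qquad u>0,\ s\in\RR.
\end{align}

\begin{lemma}[Duality]\label{lem:duality}
In Scenario I, the statistic $\ell_n(\mu)$ of \eqref{eq:EL} equals $\ell_n$ of \eqref{eq:dual}.
\end{lemma}

\begin{proof}
Put $u_i=nw_i$. By convexity, $\mu$ minimizes the weighted loss if and only if $\sum_iu_i\phi_\xi(X_i)\le0$ for all $\xi$. Summing \eqref{eq:fenchel} gives $\ell_n\le\ell_n(\mu)$.

Conversely, assume $\ell_n<\infty$. Let $S\subset\RR^n$ be the closure of the set of vectors lying coordinatewise below $(\phi_\xi(X_i))_i$ for some $\xi$. By superadditivity $S$ is a convex cone, and the supremum of $\sum_i\log(1+s_i)$ over $S$ is $\ell_n/2$. If $s\in S$ and all $s_i>-1$, evaluation at $s/2$ gives
$$\log(1+\max_is_i/2)-n\log2\le\ell_n/2.$$
These vectors therefore form a bounded set, and the supremum is attained at some $s^*$. The gradient $u_i=1/(1+s_i^*)$ satisfies $u\cdot s\le0$ on $S$ and $u\cdot s^*=0$. Hence $\sum_iu_i=n$, the weights $u/n$ are admissible in \eqref{eq:EL}, and $-2\sum_i\log u_i=\ell_n$.
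\end{proof}

For a concave, positively homogeneous Lipschitz function $g$ on $C$, define its \emph{resultant} $R(g)$ as the unique maximizer of the strongly concave function $g-|\cdot|^2/2$. If $g=\sum_i\langle\cdot,x_i\rangle$ on a Euclidean space, then $R(g)=\sum_ix_i$. The following properties are familiar for barycenters, cf.\ \cite{Stu03,BBS26,Sch26}.

\begin{lemma}\label{lem:resultant}
For $R=R(g)$ and a second such function $g'$, the following hold.
\begin{enumerate}
\item[(i)] $g(R)=|R|^2$, and $g(\xi)\le\langle R,\xi\rangle$ for all $\xi\in C$.
\item[(ii)] $d(R,R(g'))\le\Lip(g-g')$.
\item[(iii)] If $g(\xi)=\sum_{i=1}^m\phi_\xi(X_i)$ for a pull field, then $\EE|R|^2\le m\|a\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare $R$ with its multiples, and then with $R\oplus s\xi$. By superadditivity, $sg(\xi)\le s\langle R,\xi\rangle+s^2|\xi|^2/2$; let $s\downarrow0$. For (ii), put $R'=R(g')$ and add the two strong concavity inequalities to obtain
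$$d^2(R,R')\le(g-g')(R)-(g-g')(R').$$
For (iii), let $R_i$ be the resultant with the $i$-th summand omitted. By (i) and (ii),
$$|R|^2=\sum_i\phi_R(X_i)\le\sum_i\big(\phi_{R_i}(X_i)+a^2(X_i)\big),$$
and $\EE\phi_{R_i}(X_i)=\EE f(R_i)\le0$.
\end{proof}

\section{The Limit Law and Its Consequences}\label{scn:results}

\subsection{Pointwise and Uniform Coverage}

For a pull field, define
\begin{align}\label{eq:K}
H:=\{h\in L^2(P): h\le\phi_\xi\text{ a.s.\ for some }\xi\in C\},\qquad K:=\overline H\cap L^2_0(P).
\end{align}
By superadditivity, both are convex cones. The cone $K$ plays the role of the fluctuating cone of \cite{MMT23b}. For a finite-dimensional subspace $W\subset L^2_0(P)$, the \emph{score} $Z_n\in W$ of the sample is defined by
\begin{align}\label{eq:score}
P(Z_nh)=\frac1{\sqrt n}\sum_{i=1}^nh(X_i),\qquad h\in W.
\end{align}
It has mean zero and identity covariance. The proofs of the next two theorems are given in Section \ref{scn:proofs}.

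\begin{theorem}[Wilks' theorem]\label{thm:wilks}
In Scenario I, the linear span $W$ of $K$ has dimension at most $D$, and
$$\ell_n(\mu)=\|\Pi_KZ_n\|^2+\op .$$
Hence $\ell_n(\mu)$ converges in law to $\|\Pi_KZ\|^2$, where $Z$ is standard Gaussian on $W$. In particular, for every $t>0$,
$$\liminf_{n\to\infty}\PP\big(\mu\in\cR_n(t)\big)\ge\PP(\chi^2_D\le t).$$
\end{theorem}

\begin{theorem}[Honest coverage]\label{thm:honest}
Fix $D$, $q>2$ and $\Lambda<\infty$. For every $t>0$,
$$\liminf_{n\to\infty}\ \inf\ \PP\big(\mu\in\cR_n(t)\big)\ge\PP(\chi^2_D\le t),$$
where the infimum is over all $(M,E,\rho,P,\mu)$ in Scenario II with these constants.
\end{theorem}

\begin{remark}\label{rmk:chibar}
The limit in Theorem \ref{thm:wilks} is a \emph{chi-bar-square} law: a mixture of $\chi^2_0,\ldots,\chi^2_D$ whose weights are the intrinsic volumes of $K$ \cite{MT14}. For finitely many inequality constraints such limits are classical \cite{ElB96}. Here there is one constraint for each direction at $\mu$, and the pulls can span an infinite-dimensional space. If the space of directions is compact and no unit pull vanishes a.s., the proof shows that $K=\{\phi_\xi:f(\xi)=0\}$. For means in $\RR^D$ with invertible covariance the limit is $\chi^2_D$, so the bounds cannot be improved.
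\end{remark}

\subsection{Size of the Regions and a Test}

\begin{proposition}\label{prop:size}
In Scenario III let $\hat\mu_n$ be the sample Fr\'echet mean. For $y\in M$ put
$$s_y^2:=\sup_{\sigma\in T_y,\,|\sigma|=1}\frac1n\sum_{i=1}^n\langle\sigma,\log_yX_i\rangle^2,\qquad B_y:=\max_{i\le n}d(y,X_i).$$
\begin{enumerate}
\item[(i)] Every $x\in\cR_n(t)$ satisfies $d(x,\hat\mu_n)\le s_{\hat\mu_n}\sqrt{t/n}+tB_{\hat\mu_n}/(2n)$. Almost surely, the first term is $O(n^{-1/2})$ and the second is $o(n^{-1/2})$.
\item[(ii)] If $P$ is \emph{uniformly sticky}, i.e.\ $\sup_{|\sigma|=1}f(\sigma)<0$, then almost surely $\cR_n(t)=\{\mu\}$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u/n$ be weights attaining $\ell_n(x)\le t$. For a unit vector $\sigma\in T_y$, put $\phi_i=\langle\sigma,\log_yX_i\rangle$. For $0<\beta<1/B_y$, apply \eqref{eq:fenchel} with $s=-\beta\phi_i$:
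$$\beta\sum_iu_i\phi_i\le\frac t2-\sum_i\log(1-\beta\phi_i)\le\frac t2+\beta\sum_i\phi_i+\frac{\beta^2ns_y^2}{2(1-\beta B_y)}.$$
Optimizing over $\beta$ gives
\begin{align}\label{eq:size}
\frac1n\sum_iu_i\phi_i\le\frac1n\sum_i\phi_i+s_y\sqrt{t/n}+\frac{tB_y}{2n}.
\end{align}
If $y\ne x$ and $\sigma$ points to $x$, the left side is at least $d(x,y)$, because the weighted Fr\'echet function is $1$-strongly convex with minimizer $x$. For $y=\hat\mu_n$ we have $\sum_i\phi_i\le0$, which gives the bound in (i). The rates follow from the second moment and the strong law for $\hat\mu_n$ \cite{Stu03}.

For (ii) take $y=\mu$. As in \cite{LTH23}, the average $\frac1n\sum_i\phi_i$ differs from $f(\sigma)$ by at most the Wasserstein distance $W_1(\hP,P)$, which tends to zero a.s. So the right side of \eqref{eq:size} is eventually negative for all $\sigma$, forcing $x=\mu$. The region is not empty, since it contains $\hat\mu_n$.
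\end{proof}

\begin{corollary}[Several samples]\label{cor:test}
Consider $k$ independent samples, with sizes tending to infinity, from distributions in Scenario I that have a common minimizer. With $\ell^{(j)}$ the statistic of the $j$-th sample, the test rejecting when $\inf_x\sum_j\ell^{(j)}(x)$ exceeds the $(1-\alpha)$-quantile of $\chi^2_{kD}$ has asymptotic level at most $\alpha$. In Scenario III it is consistent against unequal means.
\end{corollary}

\begin{proof}
For the level, evaluate at the common minimizer and apply Theorem \ref{thm:wilks}. If the test does not reject, Proposition \ref{prop:size} (i) puts all sample means within $o(1)$ of one another, which gives consistency.
\end{proof}

\subsection{Examples and Counterexamples}

\begin{example}[Open books]
Let $M$ be the product of a spider with $\RR^{D-1}$, and let the Fr\'echet mean lie on the spine. Let $F_j$ be the distance to the spine, counted positively on page $j$ and negatively elsewhere, and let $v$ be the centered spine coordinate. The pulls are $sF_j+b\cdot v$ with $s\ge0$ and $b\in\RR^{D-1}$. Assume that at least three open pages carry mass and that no unit pull vanishes a.s. Then at most one $PF_j$ is zero. If none is, the limit is $\chi^2_{D-1}$. Otherwise $K$ is a half-space, and the limit is the mixture $\frac12\chi^2_{D-1}+\frac12\chi^2_D$. This is the setting of \cite{BLWY24}.
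\end{example}

\begin{example}[Higher codimension]\label{ex:tripod}
On a tripod let $P^{(j)}$ put mass $1/2$ on leg $j$ and $1/4$ on each other leg, all at distance one from the center. For the $D$-fold product of $P^{(1)}$ on a product of tripods, $K$ is an orthant and the limit is the mixture $2^{-D}\sum_j\binom Dj\chi^2_j$.

The space of rooted trees with $m$ leaves \cite{BHV01} has $(2m-3)!!$ maximal orthants, all meeting at the star tree. Theorems \ref{thm:wilks} and \ref{thm:honest} apply with $D=m-2$, whichever stratum contains the mean and however close it is to another one.
\end{example}

\begin{example}[The Euclidean two-sample calibration fails]
In Euclidean space one would use $(k-1)D$ degrees of freedom in Corollary \ref{cor:test}. Take samples of size $n$ from $P^{(1)}$ and $P^{(2)}$ of Example \ref{ex:tripod}. A weighted mean lies in an open leg only if that leg has weight above $1/2$. For at least one of the two samples this costs a likelihood ratio statistic of order $n$. Hence, with probability tending to one, the infimum is attained at the center, and the limit is $\frac14\chi^2_0+\frac12\chi^2_1+\frac14\chi^2_2$. It exceeds the $0.95$-quantile of $\chi^2_1$ with probability about $0.062$.
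\end{example}

\begin{example}[Limits of the theorems]
For a Gaussian measure of infinite rank on a Hilbert space, $\mu$ is a.s.\ outside the convex hull of the sample, so $\ell_n(\mu)=\infty$. On $\RR$, a sample of size $n$ from $(1-n^{-2})\delta_0+n^{-2}\delta_1$ gives $\ell_n(\mu)=\infty$ with probability tending to one. Thus finite dimension is needed in Theorem \ref{thm:wilks}, and a condition such as that of Scenario II is needed in Theorem \ref{thm:honest}, cf.\ \cite{BS56}.
\end{example}

\section{Three Consequences of Helly's Theorem}\label{scn:helly}

\subsection{Random Convex Constraints}

The first consequence is the sampling lemma of \cite{GW01,CC05}, transferred to Hadamard cones. It takes the place of an entropy bound. Its random sets will always be superlevel sets of random continuous concave functions.

\begin{lemma}\label{lem:sampling}
Let $C$ be a separable Hadamard cone of dimension at most $D$, let $Q\subset C$ be closed and convex, and let $G_1,G_2,\ldots$ be i.i.d.\ random closed convex subsets. If $\PP(\xi\notin G_1)\ge p>0$ for every $\xi\in Q$, then
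$$\PP(Q\cap G_1\cap\dots\cap G_k\ne\emptyset)\le\frac{D+1}{p(k+1)}.$$
\end{lemma}

\begin{proof}
For $j\le k+1$ let $\eta_j$ be the unique point of least norm in $Q\cap\bigcap_{i\le k+1,\,i\ne j}G_i$, if this set is not empty. Call $j$ \emph{essential} if $\eta_j$ exists and $\eta_j\notin G_j$.

Suppose that $J$ is a set of $D+2$ essential indices, and let $l\in J$ maximize $|\eta_l|$. Let $Q'$ consist of the points of $Q\cap\bigcap_{i\le k+1,\,i\notin J}G_i$ of norm at most $|\eta_l|$. Any $D+1$ of the sets $Q'\cap G_j$, $j\in J$, share one of the points $\eta_j$. By Helly's theorem all of them share a point. By uniqueness this point is $\eta_l$, contradicting $\eta_l\notin G_l$.

So at most $D+1$ indices are essential, and by symmetry the index $k+1$ is essential with probability at most $(D+1)/(k+1)$. Since $G_{k+1}$ is independent of $G_1,\ldots,G_k$, this probability is at least $p$ times the probability in the statement.
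\end{proof}

\subsection{Pulls of Almost Vanishing Mean}

To obtain uniformity, we let the pull field vary with $n$.

\begin{definition}[Regular arrays]
A \emph{regular array} is a sequence of pull fields $(C_n,P_n,a_n,\phi^n)$, indexed by an infinite set of integers, such that the $a_n^2$ are uniformly integrable under $P_n$ and
$$\|\phi^n_\xi\|\ge|\xi|\qquad\text{for all }\xi\in C_n.$$
We usually suppress the index $n$. For $\delta>0$ define the closed convex set
$$Q(\delta):=\{\xi\in C:|\xi|\le1,\ f(\xi)\ge-\delta\}.$$
\end{definition}

Linear functionals of the pulls are almost concave on $Q(\delta)$. Indeed, for $g\in L^2(P)$ the function
$$\Theta_g(\xi):=P\big((\delta^{-1/2}+g)^+\phi_\xi\big)$$
is continuous and concave. If $|g|\le ca$ for a constant $c$, then writing $s^+=s+s^-$ gives
\begin{align}\label{eq:affine}
\sup_{\xi\in Q(\delta)}\big|\Theta_g(\xi)-P(g\phi_\xi)\big|\le\delta^{1/2}+c\,P\big(a^2\one\{ca>\delta^{-1/2}\}\big).
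\end{align}
Along a regular array, the right side tends to zero if $c$ is fixed and $\delta=\delta_n\to0$.

\begin{lemma}\label{lem:dimension}
Consider a regular array and $\delta_n\to0$. For any choice of $\xi_1,\ldots,\xi_{D+1}\in Q(\delta_n)$, depending on $n$, the Gram determinant of $\phi_{\xi_1},\ldots,\phi_{\xi_{D+1}}$ in $L^2(P)$ tends to zero.
\end{lemma}

\begin{proof}
Otherwise it is bounded away from zero along a subsequence. The dual basis $g_1,\ldots,g_{D+1}$ in the span of these pulls then satisfies $|g_j|\le ca$ with $c$ fixed. Define the closed convex sets
\begin{align*}
G_0&:=\Big\{\xi\in Q(\delta_n):\sum_{j=1}^{D+1}\Theta_{g_j}(\xi)\ge\frac12\Big\},\\
G_j&:=\Big\{\xi\in Q(\delta_n):\Theta_{-g_j}(\xi)\ge-\frac1{4(D+1)}\Big\},\qquad 1\le j\le D+1.
\end{align*}
The cone point lies in all of them except $G_0$. By \eqref{eq:affine}, for large $n$ the point $\xi_j$ lies in all except $G_j$. Helly's theorem provides a common point $\xi$. By \eqref{eq:affine} again, $\sum_jP(g_j\phi_\xi)$ is at least $\frac12-o(1)$ and at most $\frac14+o(1)$, a contradiction.
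\end{proof}

\subsection{Counterbalancing a Given Vector}

For a regular array there are constants $\tau,p>0$ such that, for all $n$ and all unit vectors $\sigma$,
\begin{align}\label{eq:smallball}
P(\phi_\sigma<-\tau)\ge p .
\end{align}
To see this, choose $T$ with $P(a^2\one\{a>T\})\le\frac12$ for all $n$. Then $1\le P\phi_\sigma^2\le T\,P|\phi_\sigma|+\frac12$. Since $P\phi_\sigma\le0$, we get $P\phi_\sigma^-\ge1/(4T)=:2\tau$. The Cauchy--Schwarz inequality gives $2\tau\le\tau+\|a\|\,P(\phi_\sigma<-\tau)^{1/2}$, and $\|a\|$ is bounded along the array.

\begin{lemma}\label{lem:balance}
For a regular array there is $\Gamma<\infty$ with the following property. As $m\to\infty$, uniformly in $n$ and in the nonrandom vector $v\in C_n$, the probability that
$$\langle v,\xi\rangle\le\frac{\Gamma|v|}m\sum_{i=1}^m\phi_\xi^-(X_i)\qquad\text{for all }\xi\in C_n$$
tends to one.
\end{lemma}

\begin{proof}
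Assume $|v|=1$. Apply Lemma \ref{lem:sampling} to
$$Q=\{\xi:\langle v,\xi\rangle\ge1\},\qquad G_i=\{\xi:\phi_\xi(X_i)\ge-\tau\}.$$
Its hypothesis holds by \eqref{eq:smallball}, because $|\xi|\ge1$ on $Q$. Fix an integer $k\ge2(D+1)/p$. With probability at least $\frac12$, the sets $G_i$ of a block of $k$ observations have no common point in $Q$. By homogeneity, the sum of $\phi_\xi^-(X_i)$ over such a block is at least $\tau\langle v,\xi\rangle$ for all $\xi$. Among $\lfloor m/k\rfloor$ disjoint blocks, at least $m/(4k)$ are of this kind with probability tending to one, by Chebyshev's inequality. Take $\Gamma=4k/\tau$.
\end{proof}

\section{Bounding the Likelihood Ratio from Above}\label{scn:upper}

In this section we fix a regular array, together with subspaces $W=W_n\subset L^2_0(P_n)$ of dimension at most $D$ and closed convex cones $K=K_n\subset W_n$. Elements of $W$ are treated as functions by fixing versions of a basis. We assume that
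\begin{align}
&|h|\le\|h\|\,a\quad\text{for all }h\in W,\label{eq:env}\\
&\sup_{\xi\in Q(\delta_n)}\dist(\phi_\xi,K)\to0\quad\text{whenever }\delta_n\to0.\label{eq:approx}
\end{align}
For samples of size $N=N_n\to\infty$, uniform integrability and the weak law of large numbers give
\begin{align}\label{eq:lln}
\max_{i\le N}\frac{a(X_i)}{\sqrt N}=\op,\qquad\sup_{\substack{h,h'\in W\\ \|h\|,\|h'\|\le1}}|(\hP-P)(hh')|=\op .
\end{align}
We first reweight the sample so that its resultant is $o_\PP(\sqrt N)$. Then we cancel the remainder with Lemma \ref{lem:balance}.

\subsection{Stable Statistics}

A uniform law of large numbers for the pulls is not available along arbitrary arrays. We use instead the principle that stable statistics generalize, cf.\ \cite{BE02}. Call a symmetric function $\hxi$ of $X_1,\ldots,X_N$, with values in the unit ball of $C$, \emph{stable} if for every fixed $m$ there is a function $\hxi^m$ of $X_{m+1},\ldots,X_N$, also with values in the unit ball, such that $d(\hxi,\hxi^m)=\op$.

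\begin{lemma}\label{lem:stable}
Let $\hxi$ be stable. Suppose that functions $F_\xi$, $|\xi|\le1$, satisfy $|F_\xi|\le b$ and $|F_\xi-F_\eta|\le d(\xi,\eta)\,b$, where $b=c(1+a^2)$ with $c$ fixed. Then $(\hP-P)F_{\hxi}=\op$.
\end{lemma}

\begin{proof}
Multiplying $F_\xi$ by $\one\{b\le T\}$ changes the quantity in question by at most $2P(b\one\{b>T\})$ in mean. We may therefore assume $b\le T$. By symmetry of $\hxi$ and the variance bound for sampling without replacement, $\hP F_{\hxi}$ differs from $\frac1m\sum_{i\le m}F_{\hxi}(X_i)$ by at most $T/\sqrt m$ in mean. By independence, the same bound holds for the difference of $\frac1m\sum_{i\le m}F_{\hxi^m}(X_i)$ and $PF_{\hxi^m}$. Exchanging $\hxi$ and $\hxi^m$ costs $\op$. Let $n\to\infty$, and then $m\to\infty$.
\end{proof}

\subsection{Approximate Balance}

\begin{proposition}\label{prop:approx}
Let $Z\in W$ be the score of $X_1,\ldots,X_N$, and put
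$$z:=\Pi_KZ,\qquad w_i:=\Big(1-\frac{z(X_i)}{\sqrt N}\Big)^+,\qquad g(\xi):=\frac1{\sqrt N}\sum_{i=1}^Nw_i\phi_\xi(X_i).$$
Then $|R(g)|=\op$.
\end{proposition}

\begin{proof}
Let $R=R(g)$, and let $\hxi$ be its projection onto the unit ball. Since $g(\hxi)=\min\{|R|,|R|^2\}$, it suffices to show $g(\hxi)\le\op$. Note that $\|z\|\le\|Z\|=\Op$. Write
$$\psi_\xi:=\phi_\xi-\Pi_W\phi_\xi .$$

\paragraph{First step: $\hxi$ is stable.}
Omit $X_1,\ldots,X_m$ from all sums, keeping the factors $N^{-1/2}$. This defines $Z^m$, $z^m$, $g^m$ and $\hxi^m$. By \eqref{eq:env}, $\|z-z^m\|\le N^{-1/2}\sum_{i\le m}a(X_i)=\op$. Lemma \ref{lem:resultant} (ii) gives
$$d(\hxi,\hxi^m)\le\frac1{\sqrt N}\sum_{i\le m}w_ia(X_i)+\|z-z^m\|\,\hP a^2=\op .$$

\paragraph{Second step: the residual $\psi_{\hxi}$ is small.}
From $g(\hxi)\ge0$ we get $\hP\phi_{\hxi}\ge-N^{-1/2}\|z\|\hP a^2$. Lemma \ref{lem:stable} and $f\le0$ yield $f(\hxi)=\op$. Choose $\delta_n\to0$ such that $\hxi\in Q:=Q(\delta_n)$ with probability tending to one. By \eqref{eq:approx}, $\sup_{\xi\in Q}\|\psi_\xi\|\to0$. Due to \eqref{eq:env}, Lemma \ref{lem:stable} applies to $F_\xi=\psi_\xi^2$, so
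\begin{align}\label{eq:residual}
\hP\psi_{\hxi}^2=\op .
\end{align}

\paragraph{Third step: the residual yields no gain.}
Let $U(\xi):=N^{-1/2}\sum_{i\le N}\psi_\xi(X_i)$. We claim that
\begin{align}\label{eq:nogain}
\PP\big(U(\hxi)>\epsilon\big)\to0\qquad\text{for every }\epsilon>0.
\end{align}
Fix $k$, and take disjoint blocks $S_1,\ldots,S_k$ of $\lfloor N/k\rfloor$ indices. Let $U_j$ and $Z^{(j)}$ be the contributions of $S_j$ to $U$ and $Z$. Thus
$$U_j(\xi)=\frac1{\sqrt N}\sum_{i\in S_j}\phi_\xi(X_i)-P\big(Z^{(j)}\phi_\xi\big).$$
Replace the last term by $+\Theta_{-Z^{(j)}}(\xi)$, formed with $\delta=\delta_n$, and call the result $V_j$. The $V_j$ are i.i.d.\ continuous concave functions. By \eqref{eq:affine}, \eqref{eq:env} and $\|Z^{(j)}\|=\Op$,
\begin{align}\label{eq:UV}
\sup_{\xi\in Q}|V_j(\xi)-U_j(\xi)|=\op .
\end{align}
Let $G_j:=\{\xi:V_j(\xi)\ge\epsilon/(2k)\}$. For fixed $\xi\in Q$, the variable $U_j(\xi)$ has nonpositive mean and variance at most $\|\psi_\xi\|^2$. Hence $\sup_{\xi\in Q}\PP(\xi\in G_j)\to0$, and Lemma \ref{lem:sampling} gives
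\begin{align}\label{eq:blocks}
\limsup_{n\to\infty}\PP(Q\cap G_1\cap\dots\cap G_k\ne\emptyset)\le\frac{D+1}{k+1}.
\end{align}
On the other hand, a uniformly random permutation of the sample changes neither its law nor $\hxi$. Under this permutation $U_j(\hxi)$ has mean $\lfloor N/k\rfloor N^{-1}U(\hxi)$ and variance at most $\hP\psi^2_{\hxi}$. By \eqref{eq:residual},
$$U_j(\hxi)=\frac{\lfloor N/k\rfloor}N\,U(\hxi)+\op .$$
In view of \eqref{eq:UV}, outside an event of vanishing probability, $U(\hxi)>\epsilon$ implies $\hxi\in Q\cap G_1\cap\dots\cap G_k$. Since $k$ is arbitrary, \eqref{eq:blocks} proves \eqref{eq:nogain}.

\paragraph{Last step.}
Put $h:=\Pi_W\phi_{\hxi}$, so that $\|h\|\le\|a\|$. By \eqref{eq:env} and \eqref{eq:lln}, no weight is truncated with probability tending to one. In that case, by \eqref{eq:lln}, \eqref{eq:residual} and \eqref{eq:nogain},
$$g(\hxi)=U(\hxi)+P(Zh)-\hP(zh)-\hP(z\psi_{\hxi})\le P\big((Z-z)h\big)+\op .$$
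Finally, $Z-z$ lies in the polar cone of $K$, and $\dist(h,K)=\op$ by \eqref{eq:approx}. Thus $g(\hxi)\le\op$.
\end{proof}

\subsection{Exact Balance}

\begin{proposition}\label{prop:upper}
For a regular array satisfying \eqref{eq:env} and \eqref{eq:approx},
$$\ell_n\le\|\Pi_KZ_n\|^2+\op .$$
\end{proposition}

\begin{proof}
Fix $0<\theta<\frac12$. Split the indices into a set $J$ of size $m=\lfloor\theta n\rfloor$ and a set $I$ of size $N=n-m$. Form $Z$, $z$ and $w_i$ from the observations in $I$, as in Proposition \ref{prop:approx}. Let $R_I$ and $R_J$ be the resultants of $\sum_{i\in I}w_i\phi_\xi(X_i)$ and $\sum_{i\in J}\phi_\xi(X_i)$. By Proposition \ref{prop:approx} and Lemma \ref{lem:resultant} (iii),
$$|R_I|=o_\PP(\sqrt n),\qquad\EE|R_J|^2\le m\|a\|^2 .$$
Each resultant is independent of the other part of the sample. Lemmas \ref{lem:resultant} (i) and \ref{lem:balance} thus show that, with probability tending to one, simultaneously for all $\xi\in C$,
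$$\sum_{i\in I}w_i\phi_\xi(X_i)\le\frac{\Gamma|R_I|}m\sum_{i\in J}\phi^-_\xi(X_i),\qquad\sum_{i\in J}\phi_\xi(X_i)\le\frac{\Gamma|R_J|}N\sum_{i\in I}\phi^-_\xi(X_i).$$
On this event we have $\sum_{i\le n}u_i\phi_\xi(X_i)\le0$ for the following weights, which depend on $\xi$:
$$u_i:=\begin{cases}w_i+\Gamma|R_J|N^{-1}\one\{\phi_\xi(X_i)<0\}&\text{if }i\in I,\\ 1+\Gamma|R_I|m^{-1}\one\{\phi_\xi(X_i)<0\}&\text{if }i\in J.\end{cases}$$
Uniformly in $\xi$, we have $\max_i|u_i-1|=\op$. So \eqref{eq:fenchel} gives
$$2\sum_i\log\big(1+\phi_\xi(X_i)\big)\le2\sum_i(u_i-1-\log u_i)\le(1+\op)\sum_i(u_i-1)^2 .$$
Take the supremum over $\xi$. The triangle inequality in $\RR^n$ and \eqref{eq:lln} yield
$$\sqrt{\ell_n}\le\|z\|+\frac{\Gamma|R_J|}{\sqrt N}+\op\le\|\Pi_KZ_n\|+\|Z-Z_n\|+\frac{\Gamma|R_J|}{\sqrt N}+\op .$$
Here $\EE\|Z-Z_n\|^2\le2D(1-\sqrt{N/n})\le2D\theta$ and $\EE|R_J|^2/N\le2\theta\|a\|^2$. As $\theta$ is arbitrary and $\|Z_n\|=\Op$, the assertion follows.
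\end{proof}

\section{Proofs of the Main Theorems}\label{scn:proofs}

By Lemma \ref{lem:duality}, both theorems are statements about pull fields. Multiplying a field by a positive constant changes neither $\ell_n$ nor $H$. Also, an envelope may be replaced by a larger one.

\subsection{Honest Coverage}

\begin{proof}[Proof of Theorem \ref{thm:honest}]
Suppose the theorem fails. Then there are $t,\epsilon>0$ and, for infinitely many $n$, instances of Scenario II with
$$\PP(\ell_n>t)\ge\PP(\chi^2_D>t)+\epsilon.$$
Dividing each field by $\inf_{|\sigma|=1}\|\phi_\sigma\|$ gives a regular array, since $q>2$.

Consider the integers $k\ge0$ for which there are a subsequence, numbers $\delta_n\to0$ and points $\xi_1,\ldots,\xi_k\in Q(\delta_n)$ whose pulls have Gram determinant bounded away from zero. By Lemma \ref{lem:dimension}, the largest such $k$ is at most $D$. Pass to a corresponding subsequence and put
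$$K=W:=\operatorname{span}\{\phi_{\xi_j}-f(\xi_j):j\le k\}.$$
The centered functions also have Gram determinant bounded away from zero for large $n$. Therefore \eqref{eq:env} holds after replacing $a$ by a fixed multiple of $1+a$. If \eqref{eq:approx} failed, we could adjoin a further point along a further subsequence, contrary to the maximality of $k$.

Proposition \ref{prop:upper} now gives $\ell_n\le\|Z_n\|^2+\op$. By \eqref{eq:env}, Lindeberg's condition holds, so $\|Z_n\|^2$ converges in law to $\chi^2_k$. As $k\le D$, this is a contradiction.
\end{proof}

\subsection{Removing Degenerate Directions}

Theorem \ref{thm:wilks} makes no assumption on variances. We remove directions of vanishing variance by differentiating at them, a device related to the limit logarithm of \cite{MMT23a}.

\begin{lemma}\label{lem:reduction}
For every pull field $(C,\phi)$ there is a pull field $(C^*,\phi^*)$ on the same probability space such that $\|\phi^*_\xi\|\ge|\xi|$ for all $\xi\in C^*$, and the cones from \eqref{eq:K} satisfy $H\subset H^*\subset\overline H$.
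\end{lemma}

\begin{proof}
If $C=\{\cO\}$ or $\inf_{|\sigma|=1}\|\phi_\sigma\|>0$, rescaling suffices. Otherwise choose unit vectors $\sigma_j$ with $\|\phi_{\sigma_j}\|\to0$. We construct a pull field on a cone of smaller dimension whose cone $H'$ satisfies $H\subset H'\subset\overline H$. The lemma then follows by induction.

Let $C^\omega\supset C$ be an ultrapower, and let $\sigma=(\sigma_j)\in C^\omega$. For $\eta=(\eta_j)\in C^\omega$, let $\phi^\omega_\eta$ be the $\omega$-limit of $\phi_{\eta_j}$ in the weak topology of $L^2(P)$. Homogeneity, superadditivity and the Lipschitz bound pass to $\phi^\omega$, as relations in $L^2(P)$. Moreover $\phi^\omega_\sigma=0$, and $\phi^\omega_\eta\in\overline H$ because closed convex sets are weakly closed.

Let $\gamma$ be a geodesic in $C^\omega$ starting at $\sigma$ with initial vector $v$. As $s\downarrow0$, the quotient $\phi^\omega_{\gamma(s)}/s$ increases, and its modulus is at most $|v|a$. It thus converges in $L^2(P)$ to some $\phi'_v\in\overline H$. Apply Proposition \ref{prop:facts} (v) to the functions $\eta\mapsto P(g\phi^\omega_\eta)$ for all $0\le g\in L^2(P)$. This shows that $\phi'$ is well defined and extends to a homogeneous, superadditive, $a$-Lipschitz map from $T_\sigma C^\omega$ to $\overline H$. By concavity,
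\begin{align}\label{eq:domination}
\phi_\xi\le\phi'_{\log_\sigma\xi}\qquad\text{for }\xi\in C .
\end{align}
By Proposition \ref{prop:facts} (ii) and (iii), $T_\sigma C^\omega=\RR\times C'$ with $\dim C'<\dim C$. Since $\phi'$ vanishes on the radial line, superadditivity shows that it does not depend on the first coordinate.

Restrict $\phi'$ to the closed convex subcone of $C'$ generated by the second coordinates of $\log_\sigma(C)$. This subcone is separable. Choose in it a countable dense subset closed under $\oplus$ and under positive rational multiples. Outside one null set, all defining relations hold pointwise on this subset. Extending by Lipschitz continuity, and by zero on the null set, gives a pull field. Its pulls have nonpositive mean because they lie in $\overline H$. Thus $H'\subset\overline H$, and $H\subset H'$ by \eqref{eq:domination}.
\end{proof}

\subsection{The Limit Law}

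\begin{proof}[Proof of Theorem \ref{thm:wilks}]
Take $\phi^*$ from Lemma \ref{lem:reduction}, and regard it as a constant regular array. It has the same cone $K$ as $\phi$. Applying $H\subset H^*$ to a countable dense subset of $C$ shows that $\ell_n\le\ell_n^*$ a.s.

\paragraph{The dimension of $W$.}
Let $h\in K$, and choose $h_j\to h$ in $L^2(P)$ with $h_j\le\phi^*_{\xi_j}$. Then
$$P|\phi^*_{\xi_j}-h_j|\le-Ph_j\to0,$$
so $\phi^*_{\xi_j}\to h$ in $L^1(P)$. By \eqref{eq:smallball}, $\tau p|\xi_j|\le P|\phi^*_{\xi_j}|$, so the $\xi_j$ are bounded. The convergence is therefore dominated, and it holds in $L^2(P)$. After scaling into the unit ball, Lemma \ref{lem:dimension} shows that any $D+1$ elements of $K$ are linearly dependent.

\paragraph{The upper bound.}
Enlarge the envelope so that \eqref{eq:env} holds. To verify \eqref{eq:approx}, let $|\xi_j|\le1$ and $P\phi^*_{\xi_j}\to0$. If the bounded sequence $\phi^*_{\xi_j}$ were not precompact in $L^2(P)$, there would be $\epsilon>0$ and a subsequence in which every term has distance at least $\epsilon$ from the span of the preceding terms. Any $D+1$ consecutive terms would have Gram determinant at least $\epsilon^{2(D+1)}$, contradicting Lemma \ref{lem:dimension}. So the sequence is precompact, and its limit points lie in $K$. This proves \eqref{eq:approx}, and Proposition \ref{prop:upper} gives
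$$\ell_n\le\ell_n^*\le\|\Pi_KZ_n\|^2+\op .$$

\paragraph{The lower bound.}
Every $h\in\overline H$ is an a.s.\ limit of elements of $H$, so
$$\ell_n\ge2\sum_{i=1}^n\log\big(1+h(X_i)\big)\qquad\text{a.s.}$$
Since $W$ is finite-dimensional, this holds a.s.\ for all $h\in K$ simultaneously, by continuity from a countable dense subset. Insert $h=z/\sqrt n$ with $z=\Pi_KZ_n$. Taylor expansion and \eqref{eq:lln} give
$$\ell_n\ge2P(Z_nz)-\|z\|^2-\op=\|z\|^2-\op .$$
The central limit theorem in $W$ yields the convergence in law. The coverage bound follows from $\|\Pi_KZ\|\le\|Z\|$.
\end{proof}

\section{Outlook}

The proofs see only the pull field at $\mu$. One may therefore replace $D$ by the dimension of $T_\mu$. They also apply to the statistic \eqref{eq:dual} on CAT$(\kappa)$ spaces with $\kappa>0$, whenever $\log_\mu$ is defined $P$-a.s.\ and the functions $\langle\xi,\log_\mu(\cdot)\rangle$ form a pull field.

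The $\chi^2_D$ quantile is conservative unless $K$ is a linear space of dimension $D$. Estimating $K$ could give smaller regions, but we have not determined how much can be gained while keeping uniform coverage.

Theorem \ref{thm:honest} is proved by contradiction and provides no rate. An explicit bound on the coverage error would show how fast $D$ may grow with $n$, which matters for trees with many leaves.

\end{document}
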